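\documentclass[12pt]{amsart}
\usepackage[a4paper, margin={1in}]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}

\title[Graded CM domains with short $h$-vector]{Graded Cohen-Macaulay domains with short $h$-vector via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

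\begin{document}
\begin{abstract}
Katth\"an and Yanagawa proved that a semi-standard graded Cohen-Macaulay domain over an algebraically closed field is standard graded if its $h$-vector is $(1,h_1,h_2)$ with $h_2\le h_1$. We derive this, over any field, from the fact that $h_2$ homogeneous linear equations in $h_1+1$ unknowns have a non-zero solution. We also give a self-contained proof of their extension to higher syzygies, and a combinatorial proof of their corollary on lattice polytopes.
\end{abstract}

\maketitle

\section{Introduction}
Let $\kk$ be a field, and let $R=\bigoplus_{i\in\NN}R_i$ be a finitely generated graded commutative $\kk$-algebra with $R_0=\kk$. One calls $R$ \defn{standard graded} if it equals its subalgebra $\kk[R_1]$, and \defn{semi-standard graded} if it is a finite module over this subalgebra. In either case, with $d=\dim R$, we can write
\[
\sum_{i\in\NN}(\dim_\kk R_i)\,t^i=\frac{h_0+h_1t+\dots+h_st^s}{(1-t)^d},\qquad h_0=1,\quad h_s\ne0,
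\]
and $(h_0,\dots,h_s)$ is the \defn{$h$-vector} of $R$. The purpose of this note is to give a simple proof of the following theorem, which for algebraically closed $\kk$ is the main result of Katth\"an and Yanagawa \cite[Theorem~1.1]{KY}.

\begin{theorem}\label{thm:main}
Over any field, a semi-standard graded Cohen-Macaulay domain whose $h$-vector is $(1,h_1,h_2)$ with $h_2\le h_1$ is standard graded.
\end{theorem}

The proof in \cite{KY}, which is the only earlier one we know, passes to the canonical module, uses the duality between its Betti numbers and those of $R$, and then invokes Green's vanishing theorem \cite{Green} in the form due to Eisenbud and Koh \cite{EK}. We need none of these tools. We choose a basis of $R$ over a Noether normalization and solve one system of linear equations. This works for every $s$, see Theorem~\ref{thm:gen}.

The count of equations and unknowns has a close precedent in another setting. If $X$ and $Y$ are subspaces of a finite field extension $L/K$ with $\dim_K X+\dim_K Y>\dim_K L$, then their products span $L$ \cite[Proposition~6.4]{EL}. Our argument is a graded version of Oesterl\'e's proof of this fact, which is recorded by Eliahou and Lecouvey at the end of \cite[Section~6]{EL}.

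Katth\"an and Yanagawa also prove a more general vanishing theorem for Betti numbers \cite[Theorem~2.1]{KY}. We prove it in full as Theorem~\ref{thm:syz}. There we keep their outline, but replace the two theorems which they quote by short arguments with the Koszul complex. This part is not needed for Theorem~\ref{thm:main}, and unlike Theorem~\ref{thm:main} it fails over $\QQ$ (Remark~\ref{rem:field}).

The motivating examples come from lattice polytopes. Let $P\subset\RR^n$ be a lattice polytope and $C=\cone(\{1\}\times P)$. The \defn{Ehrhart ring} $\kk[P]=\kk[C\cap\ZZ^{n+1}]$, graded by the first coordinate, is a semi-standard graded domain, and it is Cohen-Macaulay by a theorem of Hochster \cite[Theorem~6.3.5]{BH}. Its $h$-vector is the \defn{$h^*$-vector} of $P$. The polytope has the \defn{integer decomposition property} (is \defn{IDP}) if $\kk[P]$ is standard graded. Thus Theorem~\ref{thm:main} contains the following statement.

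\begin{corollary}[{\cite[Corollary~1.2]{KY}}]\label{cor:main}
A lattice polytope whose $h^*$-vector is $(1,h_1^*,h_2^*)$ with $h_2^*\le h_1^*$ is IDP.
\end{corollary}

The problem of proving this combinatorially is raised in \cite[Section~3.2]{KY}. We give such a proof in Section~\ref{sec:ehrhart}.

\section{Proofs of the theorems}
Throughout this section, $R$ is a semi-standard graded Cohen-Macaulay domain of dimension $d$ with $h$-vector $(h_0,\dots,h_s)$, where $s\ge1$. We may assume that $\kk$ is infinite. Indeed, for an indeterminate $x$, the ring $R\otimes_\kk\kk(x)$ is a localization of $R[x]$, hence again a Cohen-Macaulay domain, and extending the field affects neither the $h$-vector nor our conclusions.

By Noether normalization, $R$ is finite over a polynomial subring $T=\kk[\theta_1,\dots,\theta_d]$ with $\theta_i\in R_1$. Since $R$ is Cohen-Macaulay, $\theta=\theta_1,\dots,\theta_d$ is a regular sequence, and so $R$ is a free graded $T$-module. Comparing Hilbert series, we see that it has a $T$-basis
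\[
B=B_0\cup B_1\cup\dots\cup B_s,\qquad B_i\subset R_i,\quad \#B_i=h_i.
\]

\subsection{Generators in the top degree}
We write $R_1R_{s-1}$ for the $\kk$-span of the products of an element of $R_1$ with an element of $R_{s-1}$.

\begin{theorem}\label{thm:gen}
If $h_s\le h_1$, then $R_s=R_1R_{s-1}$. Consequently, the $\kk[R_1]$-module $R$ is generated in degrees $\le s-1$.
\end{theorem}

For $s=2$ this says that $R=\kk[R_1]$, which is Theorem~\ref{thm:main}. The hypothesis that $R$ is a domain enters through the following observation.

\begin{lemma}\label{lem:nondeg}
Let $\varphi\colon R\to T$ be $T$-linear and let $0\ne u\in R$. If $\varphi(uR)=0$, then $\varphi=0$.
\end{lemma}
\begin{proof}
Let $f\in T$ be the constant term of an integral equation of least degree for $u$ over $T$. Then $f\in uR$, and $f\ne0$ because $R$ is a domain. Now $f\varphi(R)=\varphi(fR)\subset\varphi(uR)=0$.
\end{proof}

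\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\lambda\colon R_s\to\kk$ be a linear form which vanishes on $R_1R_{s-1}$. We have to show that $\lambda=0$. Define a $T$-linear map $\varphi\colon R\to T$ by $\varphi=\lambda$ on $B_s$ and $\varphi=0$ on $B\setminus B_s$. Then $\varphi$ vanishes in degrees below $s$. It agrees with $\lambda$ on $R_s$, because $R_s$ is spanned by $B_s$ and the sets $T_{s-i}B_i\subset R_1R_{s-1}$ with $i<s$. Therefore
\begin{equation}\label{eq:orth}
\varphi(ab)=0\qquad\text{for all } a\in B_0\cup B_1 \text{ and } b\in B\setminus B_s .
\end{equation}
Consider $u=\sum_{a\in B_0\cup B_1}f_a\,a$ with unknown coefficients $f_a\in T$. The conditions
\[
\varphi(ub)=0\qquad\text{for all } b\in B_s
\]
are $h_s$ homogeneous linear equations in $h_1+1>h_s$ unknowns. They have a non-zero solution over the fraction field of $T$, and hence over $T$. The resulting element $u$ is non-zero, and by \eqref{eq:orth} it satisfies $\varphi(ub)=0$ for every $b\in B$. So $\varphi(uR)=0$. By Lemma~\ref{lem:nondeg} we get $\varphi=0$, and thus $\lambda=0$.

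The second assertion follows, since $B$ generates $R$ over $\kk[R_1]$ and $B_s\subset R_1R_{s-1}$.
\end{proof}

\subsection{Syzygies in the top row}
Put $S=\Sym_\kk R_1$ and $\beta^S_{i,j}(R)=\dim_\kk\Tor_i^S(\kk,R)_j$. Theorem~\ref{thm:gen} gives the case $p=0$ of the next result.

\begin{theorem}[{\cite[Theorem~2.1]{KY}}]\label{thm:syz}
If $\kk$ is algebraically closed, then $\beta^S_{p,p+s}(R)=0$ whenever $0\le p\le h_1-h_s$.
\end{theorem}

For a subspace $U\subset R_1$ and a graded $R$-module $N$, let $H_\bullet(U;N)$ be the homology of the Koszul complex $\Lambda^\bullet U\otimes_\kk N$. Here $\Lambda^iU\otimes N_j$ has degree $i+j$, and the differential is
\begin{equation}\label{eq:koszul}
\partial(u_1\wedge\dots\wedge u_i\otimes m)=\sum_{l=1}^i(-1)^{l-1}\,u_1\wedge\dots\wedge\widehat{u_l}\wedge\dots\wedge u_i\otimes u_lm .
\end{equation}
Let $V$ be the $\kk$-span of $B_1$, so that $R_1=T_1\oplus V$ and $\dim_\kk V=h_1$. We use three basic properties of this complex, see \cite[Section~1.6]{BH}.
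\begin{enumerate}
\item[(a)] $\Tor_i^S(\kk,N)\cong H_i(R_1;N)$ as graded vector spaces.
\item[(b)] If $\theta$ is regular on $N$, then $H_i(R_1;N)\cong H_i(V;N/\theta N)$ as graded vector spaces.
\item[(c)] If $\dim_\kk N<\infty$, $N^*=\Hom_\kk(N,\kk)$ and $p+q=h_1$, then the wedge product $\Lambda^pV\times\Lambda^qV\to\Lambda^{h_1}V\cong\kk$ makes $H_p(V;N)_{p+j}$ dual to $H_q(V;N^*)_{q-j}$.
\end{enumerate}

The next lemma is a form of Green's vanishing theorem, and the idea of evaluating at general points is also Green's \cite[Section~3.a]{Green}.

\begin{lemma}\label{lem:cycle}
Let $\kk$ be algebraically closed, and let $W\subset R$ be a finite-dimensional subspace. If there is $0\ne z\in\Lambda^qR_1\otimes W$ with $\partial z=0$, then $\dim_\kk W>q$.
\end{lemma}
\begin{proof}
We use induction on $q$, the case $q=0$ being clear. For a $\kk$-algebra homomorphism $\eps\colon R\to\kk$, define $\partial_\eps$ by \eqref{eq:koszul} with $\eps(u_l)m$ in place of $u_lm$. Then
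\[
\partial\partial_\eps=-\partial_\eps\partial\qquad\text{and}\qquad(1\otimes\eps)\partial_\eps=(1\otimes\eps)\partial .
\]
Hence $\partial_\eps z$ is a cycle in $\Lambda^{q-1}R_1\otimes(W\cap\ker\eps)$. It thus suffices to find $\eps$ with $\partial_\eps z\ne0$ and $\eps(W)\ne0$.

Expand $z$ with respect to bases of $R_1$ and $W$, and let $x_1\wedge\dots\wedge x_q\otimes w$ occur in it. The coefficient of $x_2\wedge\dots\wedge x_q\otimes w$ in $\partial_\eps z$ is $\eps(u)$, where $u\in R_1$ does not depend on $\eps$ and has a non-zero $x_1$-coefficient. As $uw$ is a non-zero element of the domain $R$, the Nullstellensatz provides $\eps$ with $\eps(uw)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syz}]
Let $A=R/\theta R$, and make $M=\Hom_T(R,T)$ a graded $R$-module by $(r\varphi)(r')=\varphi(rr')$. It is free over $T$ on the basis dual to $B$, so $\dim_\kk M_{-s}=h_s$ and $M/\theta M\cong A^*$. With $q=h_1-p\ge h_s$, properties (a)--(c) give
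\[
\beta^S_{p,p+s}(R)=\dim_\kk H_p(V;A)_{p+s}=\dim_\kk H_q(V;A^*)_{q-s}=\dim_\kk H_q(R_1;M)_{q-s}.
\]
Fix $0\ne\varphi\in M$. By Lemma~\ref{lem:nondeg} we have $R\varphi\cong R$. Since $M$ and $R$ have the same rank over $T$, there is $0\ne f\in T$ with $fM\subset R\varphi$. Thus $M$ is isomorphic to an ideal of $R$. Applying Lemma~\ref{lem:cycle} to the image $W$ of $M_{-s}$, we see that $\Lambda^qR_1\otimes M_{-s}$ contains no non-zero cycle. Hence $H_q(R_1;M)_{q-s}=0$.
\end{proof}

\begin{remark}\label{rem:field}
Theorem~\ref{thm:syz} needs a hypothesis on the field already for $p=1$. Let $\alpha=\sqrt[6]{2}$ and
\[
R=\QQ[t,\alpha t,\alpha^3t,\alpha^4t]\subset\QQ(\alpha)[t],\qquad\deg t=1 .
\]
This is a one-dimensional domain, hence Cohen-Macaulay. Its Hilbert function is $1,4,6,6,\dots$, so its $h$-vector is $(1,3,2)$. Write $R=S/I$. The forms in $I$ vanish at the six complex points $(1:a:a^3:a^4)$ with $a^6=2$. These lie on two skew lines, three on each, so every quadric in $I$ vanishes on both lines. The cubics vanishing on both lines form a space of dimension $20-8=12$, whereas $\dim_\QQ I_3=20-6=14$. Therefore $\beta^S_{1,3}(R)\ne0$, although $h_1-h_2=1$.
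\end{remark}

\section{A combinatorial proof for Ehrhart rings}\label{sec:ehrhart}
This section is independent of the previous one. Let $P\subset\RR^n$ be a lattice polytope with $h^*$-vector $(1,h_1^*,\dots,h_s^*)$, where $h_s^*\ne0$. Passing to its affine hull, we may assume that $\dim P=n$. Put $\cA=\{1\}\times(P\cap\ZZ^n)$ and $C=\cone(\cA)$, and call the first coordinate of a point its \defn{height}. We have $\#\cA=h_1^*+n+1$. By Ehrhart--Macdonald reciprocity \cite[Section~6.3]{BH}, the interior of $C$ contains exactly $h_s^*$ lattice points of height $n+1-s$, and none of smaller height.

\begin{proposition}\label{prop:interior}
Let $y\in C$ be a lattice point of height $m$ such that $y-a\notin C$ for all $a\in\cA$. Then the interior of $C$ contains at least $h_1^*+1$ lattice points of height $n+1-m$.
\end{proposition}

If $h_s^*\le h_1^*$, it follows that no such $y$ has height $m\ge s$. In other words, from every lattice point of $C$ of height at least $s$ we can subtract an element of $\cA$ and remain in $C$. This is \cite[Corollary~3.1]{KY}, and for $s=2$ it is Corollary~\ref{cor:main}.

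For the proof, call a basis $\sigma\subset\cA$ of $\RR^{n+1}$ \defn{feasible} if $y\in\cone(\sigma)$, and put $v_\sigma=\sum_{b\in\sigma}b$. We count these sums using the pivot step of the simplex method.

\begin{lemma}\label{lem:pivot}
If $\cA'\subset\cA$ contains a feasible basis, then $v_\sigma$ takes at least $\#\cA'-n$ values as $\sigma$ runs through the feasible bases in $\cA'$.
\end{lemma}
\begin{proof}
We use induction on $\#\cA'$. The case $\#\cA'=n+1$ is clear, so let $\#\cA'>n+1$. Order $\RR^{n+1}$ lexicographically, and let $a$ be the largest element of $\cA'$ which is omitted by some feasible basis in $\cA'$. By induction, the feasible bases in $\cA'\setminus\{a\}$ give at least $\#\cA'-n-1$ values. Let $\sigma\subset\cA'\setminus\{a\}$ give the largest of them, and write
\[
y=\sum_{b\in\sigma}\lambda_b\,b,\qquad a=\sum_{b\in\sigma}\mu_b\,b .
\]
Comparing heights, we see that some $\mu_b$ is positive. Let $\tau=\min\{\lambda_b/\mu_b:\mu_b>0\}$ be attained at $b_0$. Then $\sigma'=(\sigma\setminus\{b_0\})\cup\{a\}$ is a basis, and it is feasible because
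\[
y=\tau a+\sum_{b\in\sigma\setminus\{b_0\}}(\lambda_b-\tau\mu_b)\,b .
\]
Since $\sigma'$ omits $b_0$, the choice of $a$ gives $b_0<a$. So $v_{\sigma'}>v_\sigma$ is a new value.
\end{proof}

It remains to apply the reflection of a fundamental parallelepiped, a device familiar from the proof of reciprocity.

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Feasible bases exist by Carath\'eodory's theorem. Let $\sigma$ be one of them, with $y=\sum_{b\in\sigma}\lambda_b\,b$. Each $\lambda_b$ is less than $1$, since $y-b\notin C$. Hence
\[
v_\sigma-y=\sum_{b\in\sigma}(1-\lambda_b)\,b
\]
is a lattice point of height $n+1-m$ in the interior of $C$. By Lemma~\ref{lem:pivot}, at least $\#\cA-n=h_1^*+1$ different points arise in this way.
\end{proof}

\end{document}
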